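\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{\bf Coarsening Rates for the Becker--D\"oring Equations with Supercritical Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Becker--D\"oring equations with supercritical mass, we prove that the free
energy of every solution decays with the exponent predicted by the
Lifshitz--Slyozov--Wagner theory, up to powers of $\log t$. The initial value is only
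required to have finite mass. For diffusion-limited growth in three dimensions the free
energy is $O((t/\log t)^{-1/3})$, and the excess mass is carried by clusters whose size
is between $t/\log t$ and $t\sqrt{\log t}$. We also show that the upper bound on the
free energy, including its logarithm, is optimal. The proofs use weak nonlinear
functional inequalities and an entropy truncated from below.
\end{abstract}

\section{Introduction}

Let $(a_n)_{n\ge1}$ and $(b_n)_{n\ge2}$ be positive numbers, and for $\rho>0$ let
$$X_\rho:=\Big\{c=(c_n)_{n\ge1}:\ c_n\ge0,\ \sum_{n\ge1}nc_n=\rho\Big\}.$$
The Becker--D\"oring equations for the densities $c_n(t)$ of clusters of size $n$ read
\begin{equation}\label{BD}
\begin{split}
&\dot c_n=J_{n-1}-J_n\quad(n\ge2),\qquad \dot c_1=-J_1-\sum_{n\ge1}J_n,\\
&J_n:=a_nc_1c_n-b_{n+1}c_{n+1}.
\end{split}
\end{equation}
With the notation $z:=c_1$, $h_n:=a_nc_n$ and $\kappa_n:=b_n/a_n$, the flux is
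$$J_n=zh_n-\kappa_{n+1}h_{n+1}=-\kappa_{n+1}(h_{n+1}-h_n)+(z-\kappa_{n+1})h_n .$$
Thus \eqref{BD} is a discrete nonlinear Fokker--Planck equation in the size variable.

\begin{defn}[Solution]
A solution of mass $\rho$ is a map $c:[0,\infty)\to X_\rho$ with continuous components
which satisfies the time-integrated form of \eqref{BD}.
\end{defn}

Our hypothesis on the coefficients is as follows.

\begin{enumerate}
\item[{\bf (A)}] There are $\alpha\in[0,1)$, $\gamma\in(0,1)$, $z_s>0$ and $K\ge1$ such
that $\kappa_n\to z_s$ and
$$K^{-1}\le \frac{a_n}{n^\alpha}\le K\quad(n\ge1),\qquad
K^{-1}\le n^{1+\gamma}(\kappa_n-\kappa_{n+1})\le K\quad(n\ge2).$$
\end{enumerate}
It covers the standard model $a_n=n^\alpha$, $b_n=n^\alpha(z_s+qn^{-\gamma})$ with $q>0$.

The equilibria are the sequences $(H_n(y)/a_n)_{n\ge1}$, where
$$H_n(y):=a_1y\prod_{k=2}^n\frac y{\kappa_k},\qquad y\ge0.$$
They have finite mass exactly when $y\le z_s$. The critical equilibrium and the critical
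mass are
$$\omega_n:=H_n(z_s)/a_n,\qquad \rho_s:=\sum_{n\ge1}n\omega_n<\infty.$$
The free energy and its dissipation are
$$F(c):=\sum_{n\ge1}\Big(c_n\log\frac{c_n}{\omega_n}-c_n+\omega_n\Big),\qquad
D(c):=\sum_{n\ge1}J_n\log\frac{zh_n}{\kappa_{n+1}h_{n+1}}.$$
We write $F(t)=F(c(t))$ and $D(t)=D(c(t))$. The only results that we quote are the
following ones of Ball, Carr and Penrose \cite[Sections 2 and 4]{BCP}, which apply under
{\bf (A)}. Every $c(0)\in X_\rho$ launches a solution. Every solution is strictly
positive for $t>0$ and satisfies
\begin{equation}\label{HT}
F(t)+\int_0^tD(s)\,\dd s=F(0)<\infty,\qquad t\ge0.
\end{equation}

When $\rho>\rho_s$, it is known that $c_n(t)\to\omega_n$ for each $n$, so the excess mass
$\rho-\rho_s$ moves to larger and larger clusters. The theory of Lifshitz, Slyozov and
Wagner (LSW) \cite{LS,W} predicts that their size grows like $t^{1/\nu}$ and that $F(t)$
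decays like $t^{-\beta}$, where
$$\nu:=1-\alpha+\gamma,\qquad \beta:=\frac\gamma\nu\in(0,1).$$
Our aim is to prove these exponents. For $t\ge3$, put
$$\ell(t):=\Big(\frac t{\log t}\Big)^{\frac1\nu},\qquad
\bar\ell(t):=t^{\frac1\nu}(\log t)^{\frac\beta{1-\alpha}}.$$

\begin{thm}\label{T1}
Let {\bf (A)} hold and let $\rho>\rho_s$. There is a constant $C\ge1$, depending only on
$\rho$ and the coefficients, such that every solution of mass $\rho$ has the following
properties.
\begin{enumerate}
\item[$(1)$] For all large $t$,
\begin{equation}\label{main}
C^{-1}t^{-\beta}(\log t)^{-\frac{\beta\gamma}{1-\alpha}}\le F(t)\le
C\,t^{-\beta}(\log t)^{\beta}.
\end{equation}
\item[$(2)$] The excess mass is located between the sizes $\ell(t)$ and $\bar\ell(t)$:
$$\lim_{R\to\infty}\limsup_{t\to\infty}
\bigg|\sum_{\ell(t)/R\le n\le R\bar\ell(t)}nc_n(t)-(\rho-\rho_s)\bigg|=0.$$
\end{enumerate}
\end{thm}

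\begin{rem}
To our knowledge, no rate of decay of $F(t)$ has been proved before for $\rho>\rho_s$.
The closest earlier results are these.
\begin{enumerate}
\item[$(1)$] Convergence without a rate is due to \cite{BCP,BC,Sl}. Rates were obtained
for $\rho<\rho_s$ in \cite{JN,CL,MP,CEL}, and for a continuous analogue with subcritical
mass in \cite{CS}. The use of discrete Hardy type estimates, as in Lemma \ref{L2} below,
is familiar from these papers.
\item[$(2)$] The large time behaviour for $\rho>\rho_s$ was described by formal
asymptotics in \cite{P97,V}. The LSW equation was derived rigorously in \cite{N,Sc} as a
scaling limit of families of solutions with small free energy. Such limits concern
bounded intervals of rescaled time, and give no decay rate for a fixed solution.
\item[$(3)$] The method of Kohn and Otto \cite{KO} shows, in a time-averaged sense, that
coarsening is not faster than predicted; see \cite{DP} for the LSW equation. Our
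derivation of the lower bound in \eqref{main} from the upper bound is a variant of their
argument. The main point of Theorem \ref{T1} is the opposite statement, that coarsening is
not slower than predicted. For the LSW equation this fails for general data, since a
population of equal clusters is stationary. It was proved in \cite{Co} under conditions
on the initial value. See \cite{CDW} for a diffusive Carr--Penrose model.
\end{enumerate}
\end{rem}

The second result shows that the upper bound in \eqref{main} cannot be improved. In
particular, the pure power law $F(t)=O(t^{-\beta})$ is false in general.

\begin{thm}\label{T2}
Let {\bf (A)} hold with $a_n=n^\alpha$, and let $\rho>\rho_s$. For any positive function
$g$ with $g(t)=o\big(t^{-\beta}(\log t)^\beta\big)$ as $t\to\infty$, there is a solution
of mass $\rho$ such that
$$\limsup_{t\to\infty}\frac{F(t)}{g(t)}=\infty.$$
\end{thm}

We do not prove convergence to a self-similar profile. We also leave open whether the
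logarithm in the lower bound is needed, and whether the logarithms can be dropped for
rapidly decaying data.

The method comes from the paper of Huang, R\"ockner and Wang \cite{HRW} on degenerate
nonlinear Fokker--Planck equations, which builds on the weak Poincar\'e inequalities of
\cite{RW}. There the equation is approximated on bounded sets, a function $f$ is replaced
by $f\vee r$, a local inequality is applied to this truncation, and the errors from the
level $r$ and from the tail are kept as a defect. A dyadic iteration in time then gives
an algebraic rate. We apply this scheme to an entropy of $h\vee r$. The new observation is
that this entropy is dissipated at a rate which does not depend on the monomer density
$z(t)$. It therefore detects the slow spreading of a narrow peak of nearly critical
clusters, for which $D$ is very small.

Section 2 bounds the number of large clusters by means of linear problems on finite sets.
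Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, and Section 5 contains
consequences for the classical models.

\section{Linear approximations of \eqref{BD}}

From now on {\bf (A)} holds and $\rho>\rho_s$. In Sections 2 and 3, the letter $C$ denotes
positive constants depending only on $\rho$ and the coefficients. For $c\in X_\rho$ we
have $z\le\rho$ and
\begin{equation}\label{tailh}
\sum_{n\ge N}(h_n+|J_n|)\le CN^{\alpha-1},\qquad N\ge1.
\end{equation}
So the components of a solution are $C^1$, and $\frac{\dd}{\dd t}\sum_{n>N}c_n=J_N$.

By {\bf (A)}, $C^{-1}n^{-\gamma}\le\kappa_n-z_s\le Cn^{-\gamma}$. Fix
$\delta_0\in(0,z_s/2]$ with $\kappa_n-z_s\ge2\delta_0n^{-\gamma}$ for $n\ge2$, and let
$$\bar z_m:=z_s+\delta_0m^{-\gamma},\qquad m\ge2.$$
Then $\bar z_m/\kappa_n\le1-C^{-1}n^{-\gamma}$ for $2\le n\le m$. Hence
\begin{equation}\label{eq}
\begin{split}
&H_n(y)\le C\e^{-n^{1-\gamma}/C},\qquad 0\le y\le\bar z_m,\ n\le m,\\
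&\e^{-Cn^{1-\gamma}}\le\omega_n\le C\e^{-n^{1-\gamma}/C},\qquad n\ge1.
\end{split}
\end{equation}

Let $c$ be a solution of mass $\rho$, let $z(t)=c_1(t)$, and fix $t_0\ge0$. For a sequence
$p$, write $J_n[p]:=za_np_n-b_{n+1}p_{n+1}$. For $N\ge2$ we consider the linear problem
\begin{equation}\label{lin}
\begin{split}
&\dot p_n=J_{n-1}[p]-J_n[p],\qquad p_n(t_0)=c_n(t_0),\qquad 2\le n\le N,\\
&p_1=0,\qquad p_n=0\quad(n>N).
\end{split}
\end{equation}
Denote its solution by $p^N$. The off-diagonal coefficients in \eqref{lin} are
nonnegative. Moreover, $p^{N+1}-p^N$ and $c-p^N$ solve the same system on $2\le n\le N$
with zero initial values and nonnegative sources. Therefore
\begin{equation}\label{mono}
0\le p^N\le p^{N+1}\le c.
\end{equation}

For $r>0$ define
\begin{align*}
&\Phi_r(x):=\int_0^x\log\frac{y\vee r}r\,\dd y,\qquad
S_r(p):=\sum_{n\ge2}\frac{\Phi_r(a_np_n)}{a_n},\\
&\mathcal E_r(p):=\sum_{n\ge2}(\kappa_n-\kappa_{n+1})\big((a_np_n)\vee r-r\big).
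\end{align*}

\begin{lem}\label{L0}
Let $p=p^N$. For all $r>0$, $L\ge1$ and $t\ge t_0$,
\begin{align}
&\frac{\dd}{\dd t}S_r(p)\le-\mathcal E_r(p),\label{diss}\\
&\sum_np_n\le CL^\nu\mathcal E_r(p)+CrL^{1-\alpha}+\frac\rho L.\label{weak}
\end{align}
\end{lem}

\begin{proof}
Let $v_n=a_np_n$ and $P_n=v_n\vee r-r$. For $x,x'\ge0$,
$$x\big(\Phi_r'(x')-\Phi_r'(x)\big)=x\log\frac{x'\vee r}{x\vee r}\le x'\vee r-x\vee r.$$
Indeed, for $x\ge r$ this follows from $\log y\le y-1$. For $x<r$ the logarithm is
nonnegative, so the factor $x$ may be replaced by $r$. We apply the inequality to the
pairs $(v_n,v_{n+1})$ and $(v_{n+1},v_n)$. Since $v_1=v_{N+1}=0$, two summations by parts
give
\begin{align*}
\frac{\dd}{\dd t}S_r(p)
&=\sum_{n=1}^N(zv_n-\kappa_{n+1}v_{n+1})\big(\Phi_r'(v_{n+1})-\Phi_r'(v_n)\big)\\
&\le\sum_{n=1}^N(z-\kappa_{n+1})(P_{n+1}-P_n)
=-\sum_{n=2}^N(\kappa_n-\kappa_{n+1})P_n .
\end{align*}
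This is \eqref{diss}. Next, $\sum_{n>L}p_n\le\rho/L$ by \eqref{mono}. For $2\le n\le L$ we
have $p_n\le(P_n+r)/a_n$, and {\bf (A)} gives
$1/a_n\le CL^\nu(\kappa_n-\kappa_{n+1})$. Since $\sum_{n\le L}1/a_n\le CL^{1-\alpha}$,
\eqref{weak} follows.
\end{proof}

\begin{prp}\label{P1}
For all $N\ge2$ and $\tau\ge3$, we have $\sum_np_n^N(t_0+\tau)\le C/\ell(\tau)$.
\end{prp}

\begin{proof}
The function $\mathcal N(t):=\sum_np^N_n(t)$ is nonincreasing, because its derivative is
$J_1[p^N]-J_N[p^N]\le0$. Let $L\ge2$ and $r=L^{-2}$. Since $a_np^N_n\le K\rho$ and
$\Phi_r(x)\le x\Phi_r'(x)$,
$$0\le S_r(p^N(t))\le C\mathcal N(t)\log L.$$
Integrating \eqref{weak} over $[s,s+\tau']$ and using \eqref{diss}, we obtain
$$\mathcal N(s+\tau')\le\frac{C_1}L+\frac{C_1L^\nu\log L}{\tau'}\,\mathcal N(s),
\qquad s\ge t_0,\ \tau'>0,$$
with $C_1$ depending only on $\rho$ and the coefficients. Put $s_0=t_0$ and
$s_j=s_{j-1}+4C_12^{j\nu}\log 2^j$. The choice $L=2^j$ gives
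$$2^j\mathcal N(s_j)\le C_1+\tfrac12\,2^{j-1}\mathcal N(s_{j-1}),\qquad j\ge1.$$
Hence $2^j\mathcal N(s_j)\le\rho+2C_1$ for all $j$. If $s_j\le t_0+\tau<s_{j+1}$, then
$\tau\le C(j+1)2^{j\nu}$, which implies $2^j\ge C^{-1}\ell(\tau)$. The assertion follows
from $\mathcal N(t_0+\tau)\le\mathcal N(s_j)$.
\end{proof}

It remains to count the clusters which are created after time $t_0$. This is a version of
the classical estimate of the nucleation rate; compare \cite{P89}.

\begin{thm}\label{T3}
Let $m\ge2$ be an integer and let $t\ge\tau\ge3$. If $z\le\bar z_m$ on $[t-\tau,t]$, then
$$\sum_{n\ge m}c_n(t)\le\frac C{\ell(\tau)}+C\tau\e^{-m^{1-\gamma}/C}.$$
\end{thm}

\begin{proof}
Take $t_0=t-\tau$. By \eqref{mono}, the limit $p:=\lim_Np^N$ exists and solves
$\dot p_n=J_{n-1}[p]-J_n[p]$ for all $n\ge2$. Proposition \ref{P1} gives
$\sum_np_n(t)\le C/\ell(\tau)$. The remainder $w:=c-p$ solves the same equations, with
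$0\le w\le c$, $w_1=z$, and $w_n(t_0)=0$ for $n\ge2$. Let
$$Z:=\sum_{n<m}\frac1{H_n(\bar z_m)},\qquad
\psi_n:=\frac1Z\sum_{k<n\wedge m}\frac1{H_k(\bar z_m)},\qquad
f_n:=\frac{a_nw_n}{H_n(\bar z_m)}.$$
Then $\psi_1=0$, $\psi_n=1$ for $n\ge m$, and $f_1=z/\bar z_m\le1$. From
$\kappa_{n+1}H_{n+1}(y)=yH_n(y)$ and $z\le\bar z_m$ we get
$J_n[w]\le\bar z_mH_n(\bar z_m)(f_n-f_{n+1})$. Since $J_n[w]\to0$ uniformly in time as
$n\to\infty$,
$$\frac{\dd}{\dd s}\sum_{n\ge2}\psi_nw_n(s)=\sum_{n<m}(\psi_{n+1}-\psi_n)J_n[w]
\le\frac{\bar z_m}Z(f_1-f_m)\le\bar z_mH_{m-1}(\bar z_m).$$
Integration and \eqref{eq} yield $\sum_{n\ge m}w_n(t)\le C\tau\e^{-m^{1-\gamma}/C}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with three lemmas on a fixed, strictly positive $c\in X_\rho$. We write $F=F(c)$
and $D=D(c)$.

\begin{lem}\label{L1}
For all $M\ge1$,
\begin{align}
&\sum_n\big(\sqrt{c_n}-\sqrt{\omega_n}\big)^2\le F\le
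C\sum_nn^{1-\gamma}\big(\sqr{c_n}-\sqrt{\omega_n}\big)^2,\label{F1}\\
&\sum_{n\ge M}n^{1-\gamma}c_n\le CF+C\e^{-M^{1-\gamma}/C},\label{F2}\\
&\sum_{n\le M}nc_n\le\rho_s+CM^\gamma F+CM^{-\gamma}.\label{F3}
\end{align}
In particular, $|z-z_s|\le C\sqrt F$.
\end{lem}

\begin{proof}
Let $\varphi(x,y)=x\log(x/y)-x+y$. Then \eqref{F1} follows from
$$(\sqrt x-\sqrt y)^2\le\varphi(x,y)\le C\big(1+\log^+(x/y)\big)(\sqrt x-\sqrt y)^2,$$
together with $c_n\le\rho$ and \eqref{eq}. By \eqref{eq} there is $\delta_1>0$ with
$\omega_n\e^{\delta_1n^{1-\gamma}}\le C\e^{-n^{1-\gamma}/C}$. Young's inequality
$$sc_n\le\varphi(c_n,\omega_n)+\omega_n(\e^s-1)$$
with $s=\delta_1n^{1-\gamma}$ gives \eqref{F2}. Now take $s=\theta n$ with
$\theta=\delta_1M^{-\gamma}$ and $n\le M$. Then $s\le\delta_1n^{1-\gamma}$ and
$\e^s-1\le s+s^2\e^s$. Hence
$\theta\sum_{n\le M}nc_n\le F+\theta\rho_s+C\theta^2$, which is \eqref{F3}.
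\end{proof}

Let $\|\cdot\|$ be the Euclidean norm of a sequence, and put
$$e_n:=\sqrt{zh_n}-\sqrt{\kappa_{n+1}h_{n+1}},\qquad x_n:=\sqrt{h_n}-\sqrt{H_n(z)}.$$
The inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives $4\|e\|^2\le D$. Moreover,
$x_1=0$ and $e_n=\sqrt z\,x_n-\sqrt{\kappa_{n+1}}\,x_{n+1}$, so that
\begin{equation}\label{rec}
|x_{n+1}|\le\sqrt{z/\kappa_{n+1}}\;|x_n|+|e_n|/\sqrt{z_s},\qquad n\ge1.
\end{equation}
From now on, $\delta:=(\rho-\rho_s)/4$.

\begin{lem}\label{L2}
If $\sum_{n\le\Lambda}nc_n\ge\rho_s+2\delta$ for some $\Lambda\ge1$, then
$$(z_s-z)_+^2\le C\Lambda^{1-\alpha}D,\qquad
(z-z_s)_+^2\le C\big(F^2+\Lambda^{1-\alpha}D\big).$$
\end{lem}

\begin{proof}
(a) Let $z<z_s$. Then $\|x\|<\infty$, and \eqref{rec} gives
$\|x\|\le\sqrt{z/z_s}\,\|x\|+\|e\|/\sqrt{z_s}$. Hence $(z_s-z)^2\|x\|^2\le CD$. Since
$\sum_nnH_n(z)/a_n\le\rho_s$, the triangle inequality gives
$$\sqrt{\rho_s+2\delta}-\sqrt{\rho_s}\le
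\Big(\sum_{n\le\Lambda}\frac n{a_n}x_n^2\Big)^{\frac12}
\le C\Lambda^{\frac{1-\alpha}2}\|x\|.$$
This proves the first estimate.

(b) Let $u:=z-z_s>0$, and note that $u\le\rho$. Choose an integer $M\le Cu^{-1/\gamma}$
such that $\kappa_{n+1}\le z_s+u/2$ for $n\ge M$, and such that the last term in
\eqref{F3} is at most $\delta/2$. For $n\ge M$,
$$\sqrt{h_n}\le\sqrt{\kappa_{n+1}/z}\,\sqrt{h_{n+1}}+\frac{|e_n|}{\sqrt{z}}
\le\Big(1-\frac u{4\rho}\Big)\sqrt{h_{n+1}}+\frac{|e_n|}{\sqrt{z_s}}.$$
Taking norms over $n\ge M$, we get $u^2\sum_{n\ge M}h_n\le CD$.

If $\sum_{M\le n\le\Lambda}nc_n\ge\delta$, then
$\sum_{n\ge M}h_n\ge C^{-1}\Lambda^{\alpha-1}$, and so $u^2\le C\Lambda^{1-\alpha}D$.
Otherwise $\sum_{n\le M}nc_n\ge\rho_s+\delta$. In that case \eqref{F3} gives
$F\ge C^{-1}M^{-\gamma}$, and so $u\le CF$.
\end{proof}

The next lemma is a weak nonlinear log-Sobolev inequality. Its defect is controlled by
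Lemma \ref{L2} and Theorem \ref{T3}.

\begin{lem}\label{L3}
If $m\ge2$ is an integer and $|z-z_s|\le\delta_0m^{-\gamma}$, then
$$F\le Cm^3D+C(z-z_s)^2+C\Big(\sum_{n\ge m}c_n\Big)^\gamma+C\e^{-m^{1-\gamma}/C}.$$
\end{lem}

\begin{proof}
We estimate the right-hand side of \eqref{F1}. Let $n\le m$. Since $z\le\kappa_k$ for
$2\le k\le m$, \eqref{rec} gives $x_n^2\le CnD$. On $[z_s/2,\bar z_m]$, the derivative of
$\sqrt{H_n}$ equals $n\sqrt{H_n(y)}/(2y)$, which is at most $C\e^{-n^{1-\gamma}/C}$ by
\eqref{eq}. Hence
$$\big(\sqrt{c_n}-\sqrt{\omega_n}\big)^2
=\frac1{a_n}\Big(x_n+\sqrt{H_n(z)}-\sqrt{H_n(z_s)}\Big)^2
\le CnD+C(z-z_s)^2\e^{-n^{1-\gamma}/C}.$$
Multiplying by $n^{1-\gamma}$ and summing over $n\le m$ produces the first two terms. For
$n>m$ we use $(\sqrt{c_n}-\sqrt{\omega_n})^2\le c_n+\omega_n$, the bound \eqref{eq}, and
H\"older's inequality
$\sum_{n>m}n^{1-\gamma}c_n\le\rho^{1-\gamma}(\sum_{n>m}c_n)^\gamma$.
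\end{proof}

Now let $c$ be a solution of mass $\rho$, and put $I(t):=\int_0^t\sqrt{D(s)}\,\dd s$.

\begin{lem}\label{L4}
For all $\Lambda\ge4$ and $t\ge0$,
$$\sum_{n\ge\Lambda}nc_n(t)\le\sum_{n>\Lambda/2}nc_n(0)+C\Lambda^{-\frac{1-\alpha}2}I(t).$$
\end{lem}

\begin{proof}
Let $\psi_n=\min\{n,(2n-\Lambda)_+\}$. The sequence $n-\psi_n$ has finite support and
equals $1$ at $n=1$. So \eqref{BD} and the conservation of mass give
$$\frac{\dd}{\dd t}\sum_n\psi_nc_n=\sum_n(\psi_{n+1}-\psi_n)J_n
\le2\sum_{n\ge\Lambda/4}|J_n|.$$
We have $|J_n|\le C|e_n|\sqrt{h_n+h_{n+1}}$. By the Cauchy--Schwarz inequality and
\eqref{tailh}, the last sum is at most $C\Lambda^{(\alpha-1)/2}\sqrt D$. Integration in
time finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\Lambda_0\ge4$ with $\sum_{n>\Lambda_0/2}nc_n(0)\le\delta$. By Lemma \ref{L4}, if we
define $\Lambda_t^{1-\alpha}:=\Lambda_0^{1-\alpha}+CI(t)^2$ with $C$ large enough, then
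$\sum_{n\le\Lambda_t}nc_n(t)\ge\rho_s+2\delta$. Lemma \ref{L2} therefore gives, for $t>0$,
\begin{equation}\label{U}
\begin{split}
&(z_s-z(t))_+^2\le C\Lambda_t^{1-\alpha}D(t),\\
&(z(t)-z_s)^2\le CF(t)^2+C\Lambda_t^{1-\alpha}D(t).
\end{split}
\end{equation}
By \eqref{HT}, $D$ is integrable on $(0,\infty)$. Hence $I(t)=o(\sqrt t)$ and
\begin{equation}\label{ot}
\Lambda_t^{1-\alpha}=o(t)\qquad\text{as }t\to\infty.
\end{equation}

{\bf (1)} We first recover the known fact that $F(t)\to0$. Choose $t_k\to\infty$ such that
$t_kD(t_k)\to0$ and each component of $c(t_k)$ converges. The limit has finite mass and
satisfies $e_n=0$ for all $n$. So it equals $(H_n(y)/a_n)_n$ for some $y\le z_s$. By
\eqref{U} and \eqref{ot}, $y=z_s$. In the upper bound \eqref{F1}, the terms with $n>M$ sum
to at most $CM^{-\gamma}$. Hence $F(t_k)\to0$. Since $F$ is nonincreasing, $F(t)\to0$, and
\eqref{F1} gives $c_n(t)\to\omega_n$ for every $n$.

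{\bf (2)} We claim that for all large $t$,
\begin{equation}\label{iter}
F(t)\le\tfrac14F(t/2)+C\ell(t)^{-\gamma}.
\end{equation}
Let $\varepsilon:=F(t/2)$, which tends to $0$ as $t\to\infty$. If
$\varepsilon\le\ell(t)^{-\gamma}$ there is nothing to prove. So assume
$\varepsilon>\ell(t)^{-\gamma}$; in particular $\varepsilon\ge1/t$. By \eqref{HT} there is
$s\in[3t/4,t]$ with $D(s)\le4\varepsilon/t$. Let
$$m:=\lceil\varepsilon^{-1/4}\rceil,\qquad \tau:=\min\{t/4,\ \varepsilon^{-2/\beta}\}.$$
For large $t$ we have $\tau\ge3$, and Lemma \ref{L1} gives
$|z-z_s|\le C\sqrt\varepsilon\le\delta_0m^{-\gamma}$ on $[t/2,t]\supset[s-\tau,s]$. Thus
Lemma \ref{L3} and Theorem \ref{T3} apply at time $s$. As $t\to\infty$,
$$m^3D(s)\le C\varepsilon^{1/4}/t\le Ct^{-1/4}\varepsilon,\qquad
\e^{-m^{1-\gamma}/C}+\big(\tau\e^{-m^{1-\gamma}/C}\big)^\gamma=o(\varepsilon).$$
By \eqref{U} and \eqref{ot},
$$(z(s)-z_s)^2\le C\varepsilon^2+C\Lambda_t^{1-\alpha}\varepsilon/t=o(\varepsilon).$$
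Finally, since $\ell(\tau)^{-\gamma}=(\tau^{-1}\log\tau)^\beta$,
$$\ell(\tau)^{-\gamma}\le C\ell(t)^{-\gamma}+C\varepsilon^2|\log\varepsilon|^\beta.$$
Altogether $F(t)\le F(s)\le o(\varepsilon)+C\ell(t)^{-\gamma}$, which proves \eqref{iter}.

The function $G(t):=\ell(t)^\gamma F(t)$ is locally bounded, and
$\ell(t)^\gamma\le2\ell(t/2)^\gamma$. So \eqref{iter} gives $G(t)\le\frac12G(t/2)+C$ for
large $t$. Iterating, we find $\limsup_{t\to\infty}G(t)\le2C$. This is the upper bound in
\eqref{main}.

{\bf (3)} By \eqref{HT}, $I(2s)-I(s)\le\sqrt{sF(s)}$. We sum this over $s=2^{-i}t$,
$i\ge1$, and use the upper bound just proved. Since $(1-\alpha)/\nu=1-\beta$, we obtain
for large $t$
\begin{equation}\label{It}
I(t)^2\le Ct^{1-\beta}(\log t)^\beta=C\bar\ell(t)^{1-\alpha},\qquad
\Lambda_t\le C\bar\ell(t).
\end{equation}
So the sizes up to $M=C\bar\ell(t)$ carry mass at least $\rho_s+2\delta$. For large $t$,
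\eqref{F3} then gives $F(t)\ge C^{-1}\bar\ell(t)^{-\gamma}$. This is the lower bound in
\eqref{main}.

{\bf (4)} By $c_n(t)\to\omega_n$, \eqref{F3} and \eqref{main},
$$\rho_s-o(1)\le\sum_{n<\ell(t)/R}nc_n(t)\le\rho_s+CR^{-\gamma}+o(1).$$
By Lemma \ref{L4} and \eqref{It},
$$\sum_{n>R\bar\ell(t)}nc_n(t)\le CR^{-\frac{1-\alpha}2}+o(1).$$
These two estimates imply assertion (2).
\end{proof}

\section{Proof of Theorem \ref{T2}}

We place narrow peaks of small mass at widely separated sizes $L$, and show that each of
them survives for a time of order $L^\nu\log L$. Recall that now $a_n=n^\alpha$.

Let $\lambda>0$ be the constant fixed in step (1) below; it depends only on the
coefficients. Choose integers $L_j\ge2$ with $L_{j+1}\ge L_j^3$, so large that
\begin{equation}\label{choice}
t_j:=\lambda L_j^\nu\log L_j\ge3,\qquad g(t_j)\le4^{-j}\ell(t_j)^{-\gamma},\qquad j\ge1.
\end{equation}
Let $c$ be a solution with $c_{L_j}(0)=\rho2^{-j}/L_j$ for $j\ge1$, and $c_n(0)=0$ for all
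other $n$. It has mass $\rho$. We write $L=L_j$ and $T=L^\nu$. All limits in this section
are for $j\to\infty$, and $C$ may depend on the solution but not on $j$. Note that
$2^{j}=L^{o(1)}$.

Introduce the coordinate
$$\xi_n:=\frac{Y_n}{Y_L},\qquad Y_n:=\sum_{i<n}\frac1{a_i}\sim\frac{n^{1-\alpha}}{1-\alpha}.$$
The sequence $b_n/a_{n-1}=\kappa_n(n/(n-1))^\alpha$ decreases to $z_s$, and its increments
are $O(n^{-1-\gamma})$. Let $k:\R\to\R$ be the piecewise linear function with
$k(\xi_n)=b_n/a_{n-1}$ for $n\ge2$ which is constant on $(-\infty,\xi_2]$. Then $k$ is
nonincreasing, and for large $j$,
\begin{equation}\label{k}
|k'|\le C_0Y_L/T,\qquad k\le z_s+C_0L^{-\gamma}\qquad\text{on }[1/4,\infty),
\end{equation}
where $C_0$ depends only on the coefficients. The expected position $y(t)$ of the $j$-th
peak is defined by
$$Y_L\dot y=z(t)-k(y),\qquad y(0)=1.$$
Let
$$\sigma:=t_j\wedge\inf\{t:y(t)=1/2\},\qquad X_n(t):=\xi_n-y(t),\qquad
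\la f\ra_t:=L\sum_nc_n(t)f(X_n(t)).$$
We can write $k(y)-k(\xi_n)=Y_L\zeta_nX_n$ with $\zeta_n\ge0$. By \eqref{k}, for
$t\le\sigma$ we may take $\zeta_n\le C_0/T$ whenever $X_n\ge-1/4$.

\begin{lem}\label{L5}
Let $\varepsilon\in[\xi_2,1/4]$. Let $f\in C^2(\R)$ vanish on $(-\infty,\varepsilon-1/2]$
and be constant near $+\infty$. Then on $[0,\sigma]$,
$$\bigg|\frac{\dd}{\dd t}\la f\ra_t-L\sum_nc_n\zeta_nX_nf'(X_n)\bigg|
\le\frac CT\,\|f''\|_\infty\,\varepsilon^{-\frac2{1-\alpha}}L^{\gamma-1}.$$
\end{lem}

\begin{proof}
Let $f_n=f(X_n)$. Since $y\ge1/2$, we have $f_n=0$ whenever $\xi_n\le\varepsilon$. In
particular $f_1=f_2=0$. Hence \eqref{BD} gives
$$\frac{\dd}{\dd t}\la f\ra_t
=L\sum_{n\ge2}c_n\Big[za_n(f_{n+1}-f_n)-b_n(f_n-f_{n-1})-\dot yf'(X_n)\Big].$$
We have $X_{n+1}-X_n=1/(a_nY_L)$. By Taylor's formula, the bracket equals
$$\frac{z-k(\xi_n)-Y_L\dot y}{Y_L}f'(X_n)=\zeta_nX_nf'(X_n)$$
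up to an error of at most $C\|f''\|_\infty/(a_nY_L^2)$. The error vanishes unless
$\xi_{n+1}>\varepsilon$, which forces $n\ge C^{-1}\varepsilon^{1/(1-\alpha)}L$. The sum of
$c_n/a_n$ over these $n$ is at most $C\varepsilon^{-2/(1-\alpha)}L^{-1-\alpha}$. It
remains to note that $L\cdot L^{-1-\alpha}Y_L^{-2}\le CL^{\alpha-2}=CL^{\gamma-1}/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eta:=(1-\gamma)/4$.

{\bf (1)} The peak stays narrow. Fix $\chi\in C^2(\R)$ with the following properties:
$\chi=0$ on $(-\infty,-1/4]$; $\chi'\ge0$ near $-1/4$; $\chi(x)=x^2$ near $0$; $\chi>0$ on
$(-1/4,\infty)\setminus\{0\}$; and $\chi=1$ on $[1,\infty)$. Then $x\chi'(x)$ is bounded
above by a fixed multiple of $\chi(x)$. Lemma \ref{L5} with $\varepsilon=1/4$ gives
$$\frac{\dd}{\dd t}\la\chi\ra_t\le\frac{C_2}T\la\chi\ra_t+\frac CTL^{-4\eta}
\qquad\text{on }[0,\sigma],$$
where $C_2>0$ depends only on the coefficients. We take $\lambda:=2\eta/C_2$. For large
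$j$, only the peaks at $L_i$ with $i>j$ contribute to $\la\chi\ra_0$, so
$\la\chi\ra_0\le CL^{-2}$. Gronwall's lemma yields
\begin{equation}\label{narrow}
\la\chi\ra_t\le CL^{-4\eta}\e^{C_2t_j/T}=CL^{-2\eta},\qquad t\le\sigma.
\end{equation}

{\bf (2)} The peak does not shrink: $y(\sigma)>1/2$, and hence $\sigma=t_j$, for large $j$.
Suppose instead that $y(\sigma)=1/2$ for infinitely many $j$, and restrict to these $j$.
Let $\sigma'<\sigma$ be a time with $y(\sigma')=3/4$. By \eqref{k}, \eqref{U} and the
definition of $\Lambda_t$,
$$\frac{Y_L}4=\int_0^{\sigma'}\big(k(y)-z\big)\,\dd t
\le C_0L^{-\gamma}\sigma'+C\big(1+I(\sigma')\big)^2.$$
With \eqref{It}, this implies $\sigma'\ge L^{\nu-o(1)}$. Also
$\sigma\le t_j=L^{\nu+o(1)}$. So $\ell(s)$ and $\bar\ell(s)$ are both $L^{1+o(1)}$ for
$s\in\{\sigma',\sigma\}$.

Let $\theta:=\eta(1-\alpha)/3$. By Theorem \ref{T1}(2) and $c_n(t)\to\omega_n$, the sizes
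in $(L^{1-\theta},L^{1+\theta}]$ carry mass $\rho-\rho_s+o(1)$ at both times, and the
larger sizes carry mass $o(1)$. At both times $y\le3/4$, so \eqref{narrow} gives
\begin{equation}\label{top}
L\sum_{\xi_n>7/8}c_n(s)\le CL^{-2\eta}.
\end{equation}
Thus the sizes $n\le L^{1+\theta}$ with $\xi_n>7/8$ carry mass at most
$CL^{\theta-2\eta}=o(1)$. Moreover, $L\xi_n^{1/(1-\alpha)}=(1+o(1))n$ uniformly for
$n>L^{1-\theta}$. With $B:=\{n>L^{1-\theta}:\ \xi_n\le7/8\}$, we conclude that
\begin{equation}\label{mass}
L\sum_{n\in B}\xi_n^{\frac1{1-\alpha}}c_n(s)=\rho-\rho_s+o(1),\qquad
s\in\{\sigma',\sigma\}.
\end{equation}

Let $\varepsilon:=L^{-2\theta}$. For large $j$ we have $\xi_2\le\varepsilon\le1/4$, and
$\xi_n\ge2\varepsilon$ for $n\in B$. Choose a nondecreasing $\mu\in C^2(\R)$ such that
\begin{align*}
&\mu=0\ \text{on }(-\infty,\varepsilon],\qquad \mu\ \text{is constant on }[2,\infty),\\
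&\mu(x)\le x^{\frac1{1-\alpha}}\ \text{on }[0,1],\ \text{with equality on }[2\varepsilon,1],\\
&\mu'\le C,\qquad|\mu''|\le C/\varepsilon.
\end{align*}
We apply Lemma \ref{L5} to $f(x)=\mu(x+1/2)$. The terms with $X_n\le0$ are nonpositive.
For $X_n>0$ we have $X_nf'(X_n)\le C\sqrt{\chi(X_n)}$ and $n\ge C^{-1}L$; in particular
$L\sum_{X_n>0}c_n\le C$. Also $\varepsilon^{-1-2/(1-\alpha)}\le L^{2\eta}$ by the choice
of $\theta$. The Cauchy--Schwarz inequality and \eqref{narrow} now give
$$\frac{\dd}{\dd t}\la f\ra_t\le\frac CT\Big(\la\chi\ra_t^{1/2}+L^{-2\eta}\Big)
\le\frac CTL^{-\eta}.$$
Hence $\la f\ra_\sigma\le\la f\ra_{\sigma'}+o(1)$.

At time $\sigma$ we have $f(X_n)=\mu(\xi_n)$, so \eqref{mass} gives
$\la f\ra_\sigma\ge\rho-\rho_s-o(1)$. At time $\sigma'$ we have
$f(X_n)=\mu(\xi_n-1/4)$. This vanishes for $\xi_n\le1/4$, and it is at most
$\frac57\xi_n^{1/(1-\alpha)}$ for $1/4<\xi_n\le7/8$. So \eqref{top} and \eqref{mass} give
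$\la f\ra_{\sigma'}\le\frac57(\rho-\rho_s)+o(1)$. This contradicts $\rho>\rho_s$.

{\bf (3)} Fix $\phi\in C^2(\R;[0,1])$ which is supported in $[-1/8,1/8]$ and equals $1$
near $0$. Then $|x\phi'(x)|\le C\chi(x)$, and $\la\phi\ra_0=\rho2^{-j}$ for large $j$. By
Lemma \ref{L5}, \eqref{narrow} and $\sigma=t_j$,
$$\la\phi\ra_{t_j}\ge\rho2^{-j}-CL^{-2\eta}\log L\ge\rho2^{-j-1}$$
for large $j$. Every size counted in $\la\phi\ra_{t_j}$ satisfies $\xi_n\ge3/8$, and so
$n\ge C^{-1}L$. Therefore \eqref{F2} yields, for large $j$,
$$F(t_j)\ge C^{-1}2^{-j}L^{-\gamma}-C\e^{-L^{1-\gamma}/C}
\ge C^{-1}2^{-j}\ell(t_j)^{-\gamma},$$
where we used $\ell(t_j)\ge C^{-1}L$. By \eqref{choice},
$F(t_j)/g(t_j)\ge C^{-1}2^j\to\infty$.
\end{proof}

\section{Application to the classical models}

The LSW theory also predicts that the number of large clusters decays like $t^{-1/\nu}$
and the supersaturation like $t^{-\beta}$. We have the following estimates for these
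quantities.

\begin{cor}\label{C1}
In the setting of Theorem \ref{T1}, let $m(t):=\lceil(\log t)^{2/(1-\gamma)}\rceil$. For
all large $t$,
$$\frac1{C\bar\ell(t)}\le\sum_{n\ge m(t)}c_n(t)\le\frac C{\ell(t)},\qquad
\bigg(\frac1t\int_t^{2t}|c_1(s)-z_s|^2\,\dd s\bigg)^{\frac12}
\le C\Big(\frac{\log t}t\Big)^\beta.$$
\end{cor}

\begin{proof}
By Lemma \ref{L1} and \eqref{main}, $z\le\bar z_{m(t)}$ on $[t/2,t]$ for large $t$. So
Theorem \ref{T3} with $\tau=t/2$ gives the upper bound on the number of clusters. The
lower bound follows from Theorem \ref{T1}(2) with a fixed large $R$, since
$m(t)=o(\ell(t))$. Finally, by \eqref{U} and \eqref{HT},
$$\frac1t\int_t^{2t}|z(s)-z_s|^2\,\dd s\le CF(t)^2+\frac Ct\Lambda_{2t}^{1-\alpha}F(t).$$
The last estimate now follows from \eqref{main} and \eqref{It}.
\end{proof}

We finish by writing out the rates in the standard physical cases.

\begin{cor}
Let $a_n=n^\alpha$ and $b_n=n^\alpha(z_s+qn^{-\gamma})$ with $z_s,q>0$. Every solution of
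mass $\rho>\rho_s$ satisfies the following bounds for large $t$, and in each case the
upper bound is optimal in the sense of Theorem \ref{T2}.
\begin{enumerate}
\item[$(1)$] Diffusion-limited growth in three dimensions, $\alpha=\gamma=\frac13$:
$$C^{-1}t^{-1/3}(\log t)^{-1/6}\le F(t)\le Ct^{-1/3}(\log t)^{1/3}.$$
Here $\ell(t)=t/\log t$ and $\bar\ell(t)=t(\log t)^{1/2}$.
\item[$(2)$] Reaction-limited growth in three dimensions, $\alpha=\frac23$,
$\gamma=\frac13$:
$$C^{-1}t^{-1/2}(\log t)^{-1/2}\le F(t)\le Ct^{-1/2}(\log t)^{1/2}.$$
Here $\ell(t)=(t/\log t)^{3/2}$ and $\bar\ell(t)=(t\log t)^{3/2}$.
\item[$(3)$] Diffusion-limited growth in two dimensions, $\alpha=0$, $\gamma=\frac12$:
$$C^{-1}t^{-1/3}(\log t)^{-1/6}\le F(t)\le Ct^{-1/3}(\log t)^{1/3}.$$
Here $\ell(t)=(t/\log t)^{2/3}$ and $\bar\ell(t)=t^{2/3}(\log t)^{1/3}$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\kappa_n=z_s+qn^{-\gamma}$, so {\bf (A)} holds. In the three cases,
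$(\nu,\beta)$ equals $(1,\frac13)$, $(\frac23,\frac12)$ and $(\frac32,\frac13)$. Apply
Theorems \ref{T1} and \ref{T2}.
\end{proof}

In terms of the radius $n^{1/3}$, cases (1) and (2) are the $t^{1/3}$ law of Lifshitz and
Slyozov and the $t^{1/2}$ law of Wagner, up to logarithmic factors.

\end{document}
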